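\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Ho}{\mathcal{H}_{-1}(n)}
\newcommand{\opol}{\mathrm{OPol}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OB}{O\mathcal{B}}
\newcommand{\tOH}{\widetilde{OH}}
\newcommand{\ts}{\mathfrak{s}}
\newcommand{\tb}{\mathfrak{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\topp}{\mathrm{top}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\title[Specht modules and odd Springer cohomology]{Specht modules in the odd cohomology of type $A$ Springer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

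\begin{document}

\begin{abstract}
The main theorem of Lauda and Russell on the odd cohomology of the Springer variety $X^{\lambda}$ identifies its top degree component, over any field, with a Specht module of the Hecke algebra at $q=-1$. We show that this statement is true exactly when the field has characteristic two or $\lambda_3\leq 1$. It first fails for $\lambda=(2,2,2)$. We give a short proof of all the true cases, based on a single product of odd divided difference operators. The same proof shows that, after a correction to the defining relations, the top degree component is the integral Specht module for every partition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be a partition of $n$ with transpose $\lambda'$. The Springer variety $X^{\lambda}$ parametrizes the full flags in $\C^n$ that are stable under a nilpotent matrix of Jordan type $\lambda$. By De Concini--Procesi~\cite{DP} and Tanisaki~\cite{Tan}, its cohomology ring $H(X^\lambda)$ is the quotient of $\Z[x_1,\dots,x_n]$ by the elementary symmetric functions of degree $r$ in the subsets $S$ of the variables for which
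\begin{equation}\label{eq_d}
 r>d_{n-|S|}, \qquad\text{where}\quad d_j=d_j(\lambda):=\lambda'_1+\dots+\lambda'_j-j .
\end{equation}
Garsia and Procesi~\cite{GP} studied a monomial basis of this ring. With rational coefficients, its top degree component is the irreducible representation of $S_n$ labelled by $\lambda$. The dimension of this representation is the number $f^{\lambda}$ of standard tableaux of shape $\lambda$.

Lauda and Russell~\cite{LR} carried this presentation over to the ring of skew polynomials
\[
 \opol_n=\Z\langle x_1,\dots,x_n\rangle/\langle x_ix_j+x_jx_i \mid i\neq j\rangle ,
\]
building on the odd symmetric functions of~\cite{EK,EKL}. For a subset $S=\{i_1<\dots<i_k\}$ of $[n]=\{1,\dots,n\}$ put
\[
 \varepsilon_r^S=\sum_{1\leq p_1<\dots<p_r\leq k}(-1)^{(p_1-1)+\dots+(p_r-1)}\,x_{i_{p_1}}\cdots x_{i_{p_r}} .
\]
The \emph{odd Tanisaki ideal} $OI_{\lambda}$ is the left ideal generated by the $\varepsilon_r^S$ satisfying \eqref{eq_d}, and $OH(X^{\lambda}):=\opol_n/OI_{\lambda}$. Modulo two this is the ordinary cohomology. The Hecke algebra $\Ho$ acts on $\opol_n$, and the main theorem of~\cite[Theorem 4.7]{LR} asserts that for every $\lambda$ and every field $\F$ there is an isomorphism of $\Ho$-modules
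\[
 S^{\lambda}_{-1}\otimes\F\cong OH^{\topp}(X^{\lambda})\otimes \F .
\]
It is to send the generator $v_\lambda$ of the Specht module to the monomial $m^{\lambda}$ in which the first $\lambda_1$ variables have exponent $0$, the next $\lambda_2$ have exponent $1$, and so on. (References to~\cite{LR} are to the arXiv version of March 2012.)

This assertion cannot be proved in full, because it is false. For $\lambda=(2,2,2)$ a short calculation shows that $2m^{\lambda}\in OI_{\lambda}$; see Example~\ref{ex_222}. Our first result proves the assertion in every case in which it is true.

\begin{thmm}\hfill
\begin{enumerate}
\item Let $R$ be a commutative ring, and suppose that $\lambda_3\leq 1$ or that $2=0$ in $R$. Then $\Ho$ acts on $OH(X^{\lambda})\otimes R$, the Garsia--Procesi monomials are an $R$-basis of it, and $v_\lambda\mapsto m^{\lambda}$ defines an isomorphism $S^{\lambda}_{-1}\otimes R\cong OH^{\topp}(X^{\lambda})\otimes R$.
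\item If $\lambda_3\geq 2$ and $\F$ is a field of characteristic other than two, then the space $OH^{\topp}(X^{\lambda})\otimes\F$ has dimension less than $f^{\lambda}$, and the action of $\Ho$ does not descend to it.
\end{enumerate}
\end{thmm}

Partitions with two rows fall under (1). Hence the identifications of their odd cohomology by Naisse and Vaz~\cite{NV} and by Eberhardt, Naisse and Wilbert~\cite{ENW} are not affected.

Our second result is a form of the theorem that holds without exceptions. Keep only the generators $\varepsilon_r^{S}$ in which $S$ is an initial segment $[k]$, and let $J_{\lambda}$ be the $\Ho$-submodule generated by the left ideal they generate. Let $\tOH(X^{\lambda})$ be $\opol_n/J_{\lambda}$ modulo its $\Z$-torsion. In the commutative setting this recipe gives $H(X^\lambda)$.

\begin{thmm}
For every $\lambda$ the assignment $v_\lambda\mapsto m^{\lambda}$ defines an isomorphism $S^{\lambda}_{-1}\cong\tOH{}^{\topp}(X^{\lambda})$ of $\Ho$-modules over $\Z$, and hence over every field. If $\lambda_3\leq 1$, then $\tOH(X^{\lambda})=OH(X^{\lambda})$.
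\end{thmm}

For $\lambda_3\geq2$ we do not determine the ranks of $\tOH(X^{\lambda})$ below the top degree.

The argument in~\cite{LR} expands each Garnir element and reduces it term by term using ``maximal promotion''. We never expand a Garnir element. Instead we apply the longest odd divided difference operator $D$ of the Young subgroup $S_{\lambda'}$. It kills the top degree of $OI_{\lambda}$, and its Hecke translates pair unitriangularly with standard tableaux. The Garnir relations then reduce to the pigeonhole principle. We use no result of~\cite{LR} and no result on ordinary Springer cohomology. The only inputs are the odd nilHecke relations and standard facts on lengths of permutations.

Several ideas come from earlier work. The spanning argument in Proposition~\ref{prop_span} is that of Tanisaki and Garsia--Procesi, adapted to skew polynomials in~\cite{LR}. The operator $D$ is the odd counterpart of a product of Vandermonde determinants. Such products describe the ordinary Tanisaki ideal in the work of Bergeron and Garsia~\cite{BG}; see Spink and Tewari~\cite{ST} for a recent integral and geometric treatment of the top degree. The double coset arguments of Section~\ref{sec_top} follow the pattern of Dipper and James~\cite{DJ}. Generating functions in an odd variable appear in~\cite{EK}.

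\section{The Hecke algebra and skew polynomials}

\subsection{Reminders}

\subsubsection{Odd divided differences}

Write $P=\opol_n$. We give each $x_i$ degree one, which is half the degree used in~\cite{LR}, and write $P^d$ for the part of degree $d$. The monomials $x^{\ba}=x_1^{a_1}\cdots x_n^{a_n}$ are a basis of $P$, and $P$ has no zero divisors. Homogeneous polynomials in disjoint sets of variables commute up to sign.

Let $s_i$ act on $P$ as the ring automorphism $x_j\mapsto -x_{s_i(j)}$. The operator $\partial_i$, for $1\leq i<n$, sends $x_i$ and $x_{i+1}$ to $1$, sends the other variables to $0$, and satisfies
\begin{equation}\label{eq_Leibniz}
 \partial_i(fg)=\partial_i(f)g+s_i(f)\partial_i(g).
\end{equation}
By~\cite[Proposition 2.1]{EKL},
\[
 \partial_i^2=0,\qquad \partial_i\partial_{i+1}\partial_i=\partial_{i+1}\partial_i\partial_{i+1},\qquad \partial_i\partial_j=-\partial_j\partial_i\quad(|i-j|>1).
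\]
Thus the product $\partial_w$ along a reduced word for $w\in S_n$ is well defined up to sign.

\subsubsection{The Hecke algebra}

The ring $\Ho$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-1)^2=0$. It has the usual basis $\{T_w\}_{w\in S_n}$. A composition $\mu$ of $n$ cuts $[n]$ into consecutive intervals, its \emph{blocks}, and $S_{\mu}$ is the subgroup preserving each block. An \emph{inversion} of $w$ is a pair $p<q$ with $w(p)>w(q)$. We use the following standard facts; see~\cite{BB,DJ,Mathas}.
\begin{enumerate}
\item[(H1)] If $\ell(uw)=\ell(u)+\ell(w)$, then $T_uT_w=T_{uw}$. Otherwise $T_uT_w$ is a combination of $T_y$ with $\ell(y)<\ell(u)+\ell(w)$.
\item[(H2)] If $w(j)=i$ and $w(j+1)=i+1$, then $T_iT_w=T_wT_j$.
\item[(H3)] If every inversion of $u$ is an inversion of $w$, then $\ell(w)=\ell(wu^{-1})+\ell(u)$.
\item[(H4)] The double coset $S_{\nu}wS_{\mu}$ is determined by the sizes of the intersections of the blocks of $\nu$ with the $w$-images of the blocks of $\mu$. It has a unique shortest element $y$, characterized by $y$ being increasing on the blocks of $\mu$ and $y^{-1}$ on the blocks of $\nu$. Moreover $T_w=T_uT_yT_{u'}$ for some $u\in S_\nu$ and $u'\in S_\mu$.
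\end{enumerate}

\subsection{The action on monomials}

Put $\alpha_i=x_i-x_{i+1}$. The action defined in~\cite{LR} is
\[
 T_i=\partial_ix_i+x_i\partial_i=1+\alpha_i\partial_i .
\]
Thus $T_if=f$ if and only if $\partial_if=0$, and \eqref{eq_Leibniz} gives
\begin{equation}\label{eq_TLeibniz}
 T_i(fg)=T_i(f)g+\alpha_is_i(f)\partial_i(g).
\end{equation}

\begin{lem}
The operators $T_i$ satisfy the relations of $\Ho$.
\end{lem}

\begin{proof}
Let $\theta_i=\alpha_i\partial_i$. Since $\partial_i(\alpha_i)=0$ and $s_i(\alpha_i)=\alpha_i$, the operators $\partial_i$ and $\alpha_i$ commute, so $\theta_i^2=0$. For $|i-j|>1$, both $\alpha_i$ and $\partial_i$ anticommute with both $\alpha_j$ and $\partial_j$, so $\theta_i$ and $\theta_j$ commute. For the remaining relation we may take the indices to be $1,2$. With $\gamma=\alpha_1+\alpha_2$ we have the operator identities
\begin{align*}
 \partial_1\alpha_2&=1-\gamma\partial_1, & \partial_1\gamma&=1-\alpha_2\partial_1,\\
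 \partial_2\alpha_1&=-1-\gamma\partial_2, & \partial_2\gamma&=-1-\alpha_1\partial_2 .
\end{align*}
They give $\theta_1\theta_2\theta_1+\theta_1=-\alpha_1\gamma\alpha_2\,\partial_1\partial_2\partial_1$ and $\theta_2\theta_1\theta_2+\theta_2=-\alpha_2\gamma\alpha_1\,\partial_2\partial_1\partial_2$. These agree because $\alpha_1^2$ and $\alpha_2^2$ are central in $P$. Their difference is $T_1T_2T_1-T_2T_1T_2$.
\end{proof}

Call $\sum_j a_j^2$ the \emph{weight} of $x^{\ba}$. Permutations act on exponent vectors by moving their entries.

\begin{lem}\label{lem_monomial}
If $a_i=a_{i+1}$, then $T_ix^{\ba}=x^{\ba}$. Modulo monomials of smaller weight,
\[
 T_ix^{\ba}=\pm x^{s_i\ba}\quad\text{if }a_i<a_{i+1},\qquad\qquad T_i^{-1}x^{\ba}=\pm x^{s_i\ba}\quad\text{if }a_i>a_{i+1}.
\]
In particular, since $T_i+T_i^{-1}=2$, the action of $\Ho$ does not increase weights.
\end{lem}

\begin{proof}
The kernel of $\partial_i$ is a subring containing $x_ix_{i+1}$ and the other variables, which proves the first claim. By \eqref{eq_TLeibniz}, right multiplication by this subring commutes with $T_i$. So for $a_i<a_{i+1}$ we need only consider $x_{i+1}^c$ with $c>0$. Here
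\[
 T_i(x_{i+1}^c)=x_{i+1}^c+(x_i-x_{i+1})\sum_{j=0}^{c-1}(-x_i)^jx_{i+1}^{c-1-j}.
\]
The term $x_{i+1}^c$ cancels, $x_i^c$ has coefficient $\pm1$, and all other terms have exponents strictly between $0$ and $c$. The case $a_i>a_{i+1}$ follows by exchanging $x_i$ and $x_{i+1}$, since $T_i^{-1}=1+(x_{i+1}-x_i)\partial_i$.
\end{proof}

\subsection{The functional attached to a composition}

Let $\nu$ be a composition of $n$. The longest element of $S_{\nu}$ has length $N=\sum_c\binom{\nu_c}{2}$, so its odd divided difference operator is a map
\[
 D_{\nu}\colon P^N\to P^0=\Z .
\]
Let $x^{\rho}\in P^N$ be the monomial whose exponents are $0,1,2,\dots$ on each block of $\nu$.

\begin{lem}\label{lem_D}\hfill
\begin{enumerate}
\item $D_\nu(x^{\rho})=\pm1$, and $D_\nu$ kills all monomials of smaller weight.
\item $\ker D_{\nu}=\sum_{s_i\in S_{\nu}}\{f\in P^N\mid T_if=f\}$. In particular $D_{\nu}T_i=D_{\nu}$ for $s_i\in S_{\nu}$.
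\item If $g$ is homogeneous of positive degree and $\partial_ig=0$ for all $s_i\in S_\nu$, then $D_{\nu}$ vanishes on $Pg\cap P^N$.
\end{enumerate}
\end{lem}

\begin{proof}
If $a_{i+1}=a_i+1$, then up to sign $\partial_i$ acts on $x^{\ba}$ by lowering $a_{i+1}$ by one. Hence $\partial_1\cdots\partial_{m-1}$ changes the exponents $(0,1,\dots,m-1)$ into $(0,0,1,\dots,m-2)$. Repeating this on the variables $x_2,\dots,x_m$, and so on, traces out a reduced word for the longest element of $S_m$. Doing so on each block gives $D_\nu(x^\rho)=\pm1$.

Let $Z$ be the sum in (2). For $s_i\in S_\nu$ the longest element has a reduced word ending in $s_i$, so $D_\nu(Z)=0$. Also $Z$ contains $(T_i^{\pm1}-1)P^N$, because $(T_i-1)^2=0$. By Lemma~\ref{lem_monomial}, we may therefore sort the exponents of a monomial increasingly within each block, working up to sign and modulo $Z$ and smaller weights. If a block has a repeated exponent, the sorted monomial lies in $Z$. If not, it equals $x^{\rho}$, since it has degree $N$. Induction on the weight shows that $P^N=Z+\Z x^{\rho}$ and that monomials of smaller weight than $x^{\rho}$ lie in $Z$. This proves (1) and (2).

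For (3), the Leibniz rule gives $D_\nu(fg)=D_\nu(f)g$, which is zero because $\deg f<N$.
\end{proof}

From now on $\lambda$ is a partition of $n$, the blocks of $\lambda'$ are $C_1,C_2,\dots$, and
\[
 D=D_{\lambda'},\qquad N=N(\lambda)=\sum_c\binom{\lambda'_c}{2}=\deg m^{\lambda}.
\]

\section{The odd Tanisaki ideal}

\subsection{Generating functions}

Adjoin one more skew commuting variable $z=x_{n+1}$. For $S=\{i_1<\dots<i_k\}\subseteq[n]$, expanding and moving $z$ to the right gives
\[
 E_S:=(z+x_{i_1})\cdots(z+x_{i_k})=\sum_r(-1)^{\binom r2}\varepsilon_r^Sz^{k-r}.
\]
It follows that if every element of $S$ is less than every element of $S'$, then
\begin{equation}\label{eq_split}
 \varepsilon_r^{S\cup S'}=\sum_e\pm\,\varepsilon_e^{S}\varepsilon_{r-e}^{S'},
\end{equation}
where the two factors commute up to sign. Since $\partial_i\bigl((z+x_i)(z+x_{i+1})\bigr)=0$, the Leibniz rule gives
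\begin{equation}\label{eq_de}
 \partial_i(\varepsilon_r^S)=
 \begin{cases}
 \pm\varepsilon_{r-1}^{S\setminus\{i,i+1\}}&\text{if $S$ contains exactly one of $i$ and $i+1$,}\\
 0&\text{otherwise.}
 \end{cases}
\end{equation}

\begin{prop}\label{prop_kill}
For every $\lambda$, the functional $D$ vanishes on $OI_{\lambda}\cap P^N$.
\end{prop}

\begin{proof}
Let $\varepsilon_r^S$ be a generator, let $j=n-|S|$, and let $F$ be the union of the blocks $C_c$ contained in $S$. At most $j$ blocks are not contained in $S$, so
\begin{equation}\label{eq_F}
 |S\setminus F|\leq\lambda'_1+\dots+\lambda'_j-j=d_j<r .
\end{equation}
Expand $\varepsilon_r^S$ along the sets $S\cap C_c$ using \eqref{eq_split}. By \eqref{eq_F}, each nonzero term has a factor $\varepsilon_e^{C_c}$ with $e>0$. Move this factor to the right and apply \eqref{eq_de} and Lemma~\ref{lem_D}(3).
\end{proof}

\begin{prop}\label{prop_stable}
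If $\lambda_3\leq1$ or $2=0$ in $R$, then the image $I$ of $OI_{\lambda}\otimes R$ in $P\otimes R$ is stable under $\Ho$.
\end{prop}

\begin{proof}
By \eqref{eq_TLeibniz} we must show that $\alpha_iP\,\partial_i(\varepsilon_r^S)\subseteq I$ whenever $r>d_j$, where $j=n-|S|$. By \eqref{eq_de} we may assume that $S$ contains exactly one of $i$ and $i+1$, so that $j\geq1$. Put $U=S\setminus\{i,i+1\}$ and $g=\varepsilon_{r-1}^U$. We need $\alpha_iPg\subseteq I$.

Write $U'=U\cup\{i\}$, $U''=U\cup\{i+1\}$, $V=U\cup\{i,i+1\}$ and $\sigma=(-1)^{|U\cap[i]|}$. Then $E_{U'}-E_{U''}=\sigma\alpha_iE_U$, so $\alpha_ig\in I$. If $2=0$ in $R$, then $P\otimes R$ is commutative and we are done.

Suppose that $\lambda_3\leq1$, that is, $\lambda_2'\leq2$. The identity
\[
 (z+x_i)(z+x_{i+1})=z^2-x_ix_{i+1}+x_i(z+x_{i+1})-x_{i+1}(z+x_i)
\]
gives $E_V=(z^2-x_ix_{i+1})E_U+\sigma(x_iE_{U''}-x_{i+1}E_{U'})$. Comparing coefficients,
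\[
 x_ix_{i+1}g=\pm\varepsilon_{r+1}^U\pm\varepsilon_{r+1}^V\pm x_i\varepsilon_r^{U''}\pm x_{i+1}\varepsilon_r^{U'} .
\]
All four terms lie in $I$, because $d_{j+1}=d_j+\lambda'_{j+1}-1\leq d_j+1$ and $d_{j-1}\leq d_j+1$. Finally, $P\alpha_i+Px_ix_{i+1}$ contains $x_i^2$ and $x_{i+1}^2$. It therefore contains $\alpha_iu$ for each monomial $u$ involving $x_i$ or $x_{i+1}$. For any other monomial $\alpha_iu=\pm u\alpha_i$. Hence $\alpha_iPg\subseteq P\alpha_ig+Px_ix_{i+1}g\subseteq I$.
\end{proof}

\subsection{A spanning set}

For $1\leq i\leq h:=\lambda_1'$, let $\lambda^{(i)}$ be obtained from $\lambda$ by removing the bottom box of column $\lambda_i$. The Garsia--Procesi monomials are defined by $\OB(\emptyset)=\{1\}$ and
\[
 \OB(\lambda)=\bigsqcup_{i=1}^{h}\OB(\lambda^{(i)})\,x_n^{i-1}.
\]
The removed box lies in the last row $i^*\geq i$ of length $\lambda_i$, and $N(\lambda)=N(\lambda^{(i)})+i^*-1$. It follows by induction that every element of $\OB(\lambda)$ divides, up to sign, an element of degree $N$. It also follows that there are exactly $f^{\lambda}$ elements of degree $N$, namely those obtained by choosing $i=i^*$ at every step. One of them is $m^\lambda$.

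Among monomials of equal degree, call $x^{\ba}$ \emph{smaller} than $x^{\mathbf b}$ if $a_p>b_p$ at the last index $p$ where they differ. This order is compatible with multiplication. We write $\equiv$ for congruence modulo $OI_\lambda$.

\begin{prop}\label{prop_span}
Every monomial outside $\OB(\lambda)$ is congruent to an integer combination of smaller monomials. Hence $\OB(\lambda)$ spans $OH(X^{\lambda})$.
\end{prop}

\begin{proof}
By induction on $n$, it suffices to prove that
\begin{equation}\label{eq_rec}
 x_n^{h}\equiv0\qquad\text{and}\qquad x_n^{i-1}OI_{\lambda^{(i)}}\subseteq OI_{\lambda}+x_n^iP\quad(1\leq i\leq h).
\end{equation}
As $x_n$ commutes up to sign with every monomial, the inclusion can be checked on generators. Let $S\subseteq[n-1]$ and $j=n-1-|S|$. For $r>d_j$ we have $\varepsilon_r^{S\cup\{n\}}\equiv0$, so \eqref{eq_split} gives
\begin{equation}\label{eq_step}
 \varepsilon_r^S\equiv\pm x_n\varepsilon_{r-1}^S .
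\end{equation}
Iterating, and using $d_{j+1}=d_j+\lambda'_{j+1}-1$, we find
\begin{equation}\label{eq_iter}
 x_n^e\,\varepsilon^S_{d_j}\equiv\pm\varepsilon^S_{d_j+e}\equiv0\qquad\text{for }e\geq\lambda'_{j+1}.
\end{equation}
The case $j=0$ is $x_n^h\equiv0$. Now $d_j(\lambda^{(i)})$ equals $d_j$ if $j<\lambda_i$, and $d_j-1$ otherwise. So a generator $\varepsilon_r^S$ of $OI_{\lambda^{(i)}}$ either has $r>d_j$, and \eqref{eq_step} applies, or has $r=d_j$ and $j\geq\lambda_i$. In the latter case $\lambda'_{j+1}\leq i-1$, and \eqref{eq_iter} applies.
\end{proof}

Thus $OH(X^{\lambda})$ vanishes above degree $N$. Its degree $N$ part surjects onto $\Z$ by Proposition~\ref{prop_kill} and Lemma~\ref{lem_D}(1). So the top degree is $N$ for every $\lambda$ and every nonzero coefficient ring.

\subsection{Failure away from characteristic two}

\begin{example}\label{ex_222}
Let $\lambda=(2,2,2)$, so that $d_0=0$ and $d_1=2$, and write $e_r=\varepsilon_r^{\{1,2,3,4\}}$. For $r\geq3$ the ideal $OI_{\lambda}$ contains
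\[
 p_r=\varepsilon_r^{\{1,2,3,4,5\}}=e_r+e_{r-1}x_5,\qquad q_r=\varepsilon_r^{\{1,2,3,4,6\}}=e_r+e_{r-1}x_6 .
\]
The variables $x_5$ and $x_6$ commute with $e_2$ and anticommute with $e_3$. Hence
\[
 x_6p_3=-e_3x_6-e_2x_5x_6,\qquad x_5q_3=-e_3x_5+e_2x_5x_6,
\]
and therefore
\[
 2e_4=p_4+q_4+x_6p_3+x_5q_3\in OI_{\lambda}.
\]
From $q_4$ and $q_3$ we get $e_4\equiv x_6e_3\equiv-x_6^2e_2$. The generators $\varepsilon_1^{[6]}=e_1+\alpha_5$ and $\varepsilon_2^{[6]}=e_2-\alpha_5e_1-x_5x_6$ give $e_2\equiv x_5x_6-x_5^2-x_6^2$. Since $x_6^3\equiv0$ by \eqref{eq_rec}, we obtain $e_4\equiv x_5^2x_6^2$. Consequently
\[
 2m^{\lambda}=2x_3x_4x_5^2x_6^2\in OI_{\lambda}.
\]
\end{example}

\begin{prop}\label{prop_small}
If $\lambda_3\geq2$ and $\F$ has characteristic other than two, then $b(\lambda):=\dim_{\F}OH^{\topp}(X^{\lambda})\otimes\F$ is less than $f^{\lambda}$.
\end{prop}

\begin{proof}
For $\lambda=(2,2,2)$, one of the $f^\lambda$ spanning monomials vanishes by Example~\ref{ex_222}. In general put $M=OH(X^{\lambda})\otimes\F$. By \eqref{eq_rec}, $x_n^hM=0$ and $x_n^{i-1}M/x_n^iM$ is a quotient of $OH(X^{\lambda^{(i)}})\otimes\F$ with degrees raised by $i-1$. Only the indices with $i=i^*$ contribute in degree $N$. So $b(\lambda)\leq\sum_{\mu}b(\mu)$, where $\mu$ runs over the partitions obtained by removing a box from $\lambda$. We always have $b(\mu)\leq f^{\mu}$, and $\sum_\mu f^{\mu}=f^{\lambda}$. If $\lambda$ properly contains $(2,2,2)$, then some $\mu$ contains $(2,2,2)$, and induction applies.
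\end{proof}

\section{The top degree component}\label{sec_top}

\subsection{Specht modules}

Let $\tb^{\lambda}$ be the tableau filled with $1,\dots,n$ along rows. For a tableau $\tb$ define $w_{\tb}\in S_n$ by $\tb=w_{\tb}\tb^{\lambda}$. Suppose that $(a,b)$ and $(a+1,b)$ are nodes of $\lambda$. Let $A$ be the set of entries of $\tb^{\lambda}$ in row $a$ and columns $\geq b$, and $B$ the set of entries in row $a+1$ and columns $\leq b$. Then $A\cup B$ is an interval with $\lambda_a+1$ elements. Let $W_{a,b}$ be the set of permutations of $A\cup B$ that are increasing on $A$ and on $B$, and put
\[
 G_{a,b}=\sum_{w\in W_{a,b}}(-1)^{\ell(w)}T_w .
\]
We use the presentation of the Specht module from~\cite{KLLO} and~\cite[Section 4.1]{LR}.

\begin{defn}
The Specht module $S^{\lambda}_{-1}$ is the $\Ho$-module with one generator $v_\lambda$, the \emph{row relations} $T_iv_\lambda=v_\lambda$ for $s_i\in S_{\lambda}$, and the \emph{Garnir relations} $G_{a,b}v_\lambda=0$.
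\end{defn}

The next lemma is the classical straightening law; compare~\cite{Mathas}.

\begin{lem}\label{lem_straight}
The vectors $T_{w_{\tb}}v_\lambda$ with $\tb$ standard span $S^{\lambda}_{-1}$.
\end{lem}

\begin{proof}
We show that they span $T_wv_\lambda$ by induction on $\ell(w)$. By the row relations we may assume that $w\tb^\lambda$ has increasing rows. If it is not standard, some entry $(a,b)$ exceeds the entry below it. Then all pairs in $A\times B$ are inversions of $w$. These pairs are exactly the inversions of the longest element $y$ of $W_{a,b}$, so $T_w=T_{wy^{-1}}T_y$ by (H3). The relation $T_{wy^{-1}}G_{a,b}v_\lambda=0$ now expresses $T_wv_\lambda$ through shorter permutations.
\end{proof}

\subsection{Pairing with the functional \texorpdfstring{$D$}{D}}

\begin{lem}\label{lem_key}
Let $\mu$ be a composition of $n$, and let $f\in P^N$ be fixed by $T_j$ for all $s_j\in S_{\mu}$. If $w$ sends two elements of one block of $\mu$ into the same block $C_c$, then $D(T_wf)=0$.
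\end{lem}

\begin{proof}
By (H4) and Lemma~\ref{lem_D}(2) we may assume that $w$ is shortest in $S_{\lambda'}wS_{\mu}$. Let $L$ be the given block of $\mu$. As $w$ is increasing on $L$ and $w^{-1}$ is increasing on $C_c$, both $L\cap w^{-1}(C_c)$ and its image are intervals. So $w$ sends some $j,j+1\in L$ to some $i,i+1\in C_c$. By (H2), $T_iT_wf=T_wT_jf=T_wf$. Hence $T_wf\in\ker D$.
\end{proof}

\subsubsection{Garnir elements}

By Lemma~\ref{lem_monomial}, the monomial $m^{\lambda}$ satisfies the row relations already in $P$.

\begin{prop}\label{prop_Garnir}
We have $D(T_wG_{a,b}m^{\lambda})=0$ for all $w\in S_n$.
\end{prop}

\begin{proof}
Let $\mu$ be the composition whose blocks are the first $a-1$ rows of $\tb^{\lambda}$, the interval $A\cup B$, and singletons. We claim that $G_{a,b}m^{\lambda}$ is fixed by $T_i$ for all $s_i\in S_{\mu}$. In the first $a-1$ rows this holds because $T_i$ commutes with $G_{a,b}$. Let $i,i+1\in A\cup B$ and $y\in W_{a,b}$. If $s_iy\notin W_{a,b}$, then $i$ and $i+1$ are the images of consecutive elements of $A$ or of $B$, so $T_i$ fixes $T_ym^{\lambda}$ by (H2). The remaining elements come in pairs $y,s_iy$ with $y$ the shorter. Such a pair contributes $\pm(T_i-1)T_ym^{\lambda}$, which is fixed by $T_i$. This proves the claim.

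The $a$ blocks named above have $\lambda_1+\dots+\lambda_a+1$ elements in total. If $w$ sent the elements of each of them to distinct blocks $C_c$, this total would be at most $\sum_c\min(a,\lambda'_c)=\lambda_1+\dots+\lambda_a$. So Lemma~\ref{lem_key} applies to every $w$.
\end{proof}

\subsubsection{Standard tableaux}

Let $w_{\lambda}\tb^{\lambda}$ be the tableau filled along columns, so that its columns are $C_1,C_2,\dots$.

\begin{prop}\label{prop_triangular}
The matrix $\bigl(D(T_{w_{\lambda}w_{\ts}^{-1}}T_{w_{\tb}}m^{\lambda})\bigr)$, indexed by standard tableaux $\ts$ and $\tb$, is invertible over $\Z$.
\end{prop}

\begin{proof}
First, $D(T_{w_{\lambda}}m^{\lambda})=\pm1$. Indeed, $w_{\lambda}$ has no inversion within a row of $\tb^{\lambda}$. Hence each letter of a reduced word for $w_\lambda$, applied in turn to the exponents of $m^{\lambda}$, exchanges two exponents in strictly increasing order. By Lemma~\ref{lem_monomial}, $T_{w_{\lambda}}m^{\lambda}=\pm x^{\rho}$ modulo smaller weights, and Lemma~\ref{lem_D}(1) applies.

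Second, suppose that $D(T_wm^{\lambda})\neq0$. By Lemma~\ref{lem_key}, each row of $w\tb^{\lambda}$ meets each $C_c$ at most once. Then $C_1$ meets every row, $C_2$ meets every row of length at least two, and so on. By (H4), $w$ lies in $S_{\lambda'}w_{\lambda}S_{\lambda}$, whose shortest element is $w_{\lambda}$. So $w=w_{\lambda}$ or $\ell(w)>\ell(w_{\lambda})$.

For standard $\ts$, an inversion of $w_{\ts}$ comes from two boxes, one strictly below and strictly to the left of the other. Every such pair is an inversion of $w_{\lambda}$, so $\ell(w_{\lambda}w_{\ts}^{-1})=\ell(w_{\lambda})-\ell(w_{\ts})$ by (H3). By (H1) and the two observations above, the diagonal entries are $\pm1$, and an off-diagonal entry vanishes unless $\ell(w_{\tb})>\ell(w_{\ts})$.
\end{proof}

\subsection{Main theorem}

\begin{prop}\label{prop_criterion}
Let $R$ be a commutative ring and $M$ a quotient of the $(\Ho\otimes R)$-module $P^N\otimes R$. Suppose that $M$ is spanned over $R$ by $f^{\lambda}$ elements and that $D$ factors through $M$. Then $M$ is free of rank $f^{\lambda}$, and $v_\lambda\mapsto m^{\lambda}$ defines an isomorphism $S^{\lambda}_{-1}\otimes R\cong M$.
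\end{prop}

\begin{proof}
Define $\Psi\colon M\to R^{f^{\lambda}}$ by $\Psi(g)=\bigl(D(T_{w_{\lambda}w_{\ts}^{-1}}g)\bigr)_{\ts}$, with $\ts$ standard. By Proposition~\ref{prop_triangular}, $\Psi$ sends the elements $T_{w_{\tb}}m^{\lambda}$, with $\tb$ standard, to a basis. As $M$ is spanned by $f^{\lambda}$ elements, the surjection $\Psi$ is an isomorphism. So these elements are a basis of $M$, and $G_{a,b}m^{\lambda}=0$ in $M$ by Proposition~\ref{prop_Garnir}. Hence $v_\lambda\mapsto m^{\lambda}$ defines a homomorphism. It sends the spanning set of Lemma~\ref{lem_straight} to a basis.
\end{proof}

\begin{thm}\label{thm_main}\hfill
\begin{enumerate}
\item If $\lambda_3\leq1$ or $2=0$ in $R$, then $v_\lambda\mapsto m^{\lambda}$ defines an isomorphism $S^{\lambda}_{-1}\otimes R\cong OH^{\topp}(X^{\lambda})\otimes R$ of $\Ho$-modules.
\item If $\lambda_3\geq2$ and $\F$ has characteristic other than two, then $OH^{\topp}(X^{\lambda})\otimes\F$ has dimension less than $f^\lambda$, and the action of $\Ho$ does not descend to it.
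\end{enumerate}
\end{thm}

\begin{proof}
In case (1), Propositions~\ref{prop_kill}, \ref{prop_stable} and~\ref{prop_span} are the hypotheses of Proposition~\ref{prop_criterion}. In case (2), the dimension bound is Proposition~\ref{prop_small}. If the action descended, Proposition~\ref{prop_criterion} would give dimension $f^{\lambda}$.
\end{proof}

\begin{cor}\label{cor_basis}
If $\lambda_3\leq1$ or $2=0$ in $R$, then $\OB(\lambda)$ is a basis of $OH(X^{\lambda})\otimes R$.
\end{cor}

\begin{proof}
In degree $N$ we have $f^{\lambda}$ elements spanning a free module of rank $f^{\lambda}$, so they are a basis. Suppose that there is a nontrivial homogeneous relation, and let $u$ be its largest monomial. Multiply on the left by a monomial that takes $u$ to $\pm u'$, with $u'\in\OB(\lambda)$ of degree $N$. By Proposition~\ref{prop_span}, the other terms become combinations of elements of $\OB(\lambda)$ smaller than $u'$. This is a nontrivial relation in degree $N$, a contradiction.
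\end{proof}

\begin{rem}
For $\lambda_3\geq2$, the two parts of Theorem~\ref{thm_main} show that $OH(X^{\lambda})$ has $2$-torsion and that $OI_\lambda$ is not stable under $\Ho$. So Proposition~3.3 and Theorem~3.8 of~\cite{LR} also fail for these partitions. The proof of the former overlooks that $\alpha_i$ need not commute with $s_i(f)$ in \eqref{eq_TLeibniz}. The proof of the latter divides a relation by a power of two, which presupposes that there is no $2$-torsion.
\end{rem}

\subsection{A correction for arbitrary partitions}

A direct calculation gives $T_5(x_6^3)=x_5^3-2x_5^2x_6$ and $T_5(x_6^4)=-x_5^4-2x_5^2x_6^2$, so that
\[
 T_5(x_6^4)+(x_5-2x_6)T_5(x_6^3)=2x_5^2x_6^2 .
\]
Thus every Hecke stable left ideal containing $x_6^3$ contains $2m^{(2,2,2)}$. A correction that keeps the Hecke action and the relation $x_n^h=0$ must therefore give up the left ideal. As in the introduction, we set
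\[
 J_{\lambda}=\sum_{w\in S_n}\ \sum_{k=1}^n\ \sum_{r>d_{n-k}}T_w\bigl(P\varepsilon_r^{[k]}\bigr),\qquad
 \tOH(X^{\lambda})=(P/J_{\lambda})/\text{torsion}.
\]
This is a graded $\Ho$-module. The terms with $k=n$ show that it is a quotient of $OH(X^{(1^n)})$, the odd cohomology of the full flag variety.

\begin{lem}\label{lem_J}
The functional $D$ vanishes on $J_{\lambda}\cap P^N$.
\end{lem}

\begin{proof}
Fix $w$, $k$ and $r>d_{n-k}$, and put $K=P\varepsilon_r^{[k]}$. By \eqref{eq_TLeibniz} and \eqref{eq_de}, $T_iK=K$ for $i\neq k$. So $T_wK$ depends only on the set $S=w([k])$. Let $F$ be the union of the blocks $C_c$ contained in $S$, and let $p=|F|$. Let $u$ be the permutation that is increasing on $[p]$ and on its complement and has $u([p])=F$. Choose $y$ fixing $[p]$ pointwise with $uy([k])=S$. Then $T_wK=T_{uy}K=T_uT_yK$.

By \eqref{eq_F} we have $r>k-p$, so \eqref{eq_split} gives $K\subseteq K':=\sum_{e>0}P\varepsilon_e^{[p]}$. The subgroup $K'$ is stable under $T_y$. The sets $u^{-1}(C_c)$ are intervals, on each of which $u$ is a translation. They are the blocks of a rearrangement $\nu$ of $\lambda'$, and $[p]$ is a union of them. Hence $K'\cap P^N\subseteq\ker D_{\nu}$ by Lemma~\ref{lem_D}(3). Finally, for each $s_j\in S_{\nu}$, (H2) gives $s_i\in S_{\lambda'}$ with $T_iT_u=T_uT_j$. So $T_u(\ker D_{\nu})\subseteq\ker D$ by Lemma~\ref{lem_D}(2).
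\end{proof}

\begin{thm}
For every $\lambda$, the top degree of $\tOH(X^{\lambda})$ is $N$, and $v_\lambda\mapsto m^{\lambda}$ defines an isomorphism $S^{\lambda}_{-1}\cong\tOH{}^{\topp}(X^{\lambda})$ of $\Ho$-modules over $\Z$. If $\lambda_3\leq1$, then $\tOH(X^{\lambda})=OH(X^{\lambda})$.
\end{thm}

\begin{proof}
Modulo two, $\partial_i$ is the ordinary divided difference, so $T_i$ is the transposition of $x_i$ and $x_{i+1}$. Hence $J_{\lambda}$ and $OI_{\lambda}$ have the same image in $P\otimes\Z/2$. By Proposition~\ref{prop_span}, the free abelian group $\tOH(X^{\lambda})$ has rank in each degree at most the number of elements of $\OB(\lambda)$ of that degree. So it vanishes above degree $N$ and has rank at most $f^{\lambda}$ in degree $N$. By Lemma~\ref{lem_J}, $D$ factors through its degree $N$ part. Now apply Proposition~\ref{prop_criterion} with $R=\Z$.

If $\lambda_3\leq1$, then $J_{\lambda}\subseteq OI_{\lambda}$ by Proposition~\ref{prop_stable}, and $OH(X^{\lambda})$ is free on $\OB(\lambda)$ by Corollary~\ref{cor_basis}. We obtain a surjection $\tOH(X^{\lambda})\to OH(X^{\lambda})$, which is an isomorphism by the rank bound.
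\end{proof}

\end{document}
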